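\documentclass[a4paper,runningheads]{llncs}
\usepackage{fullpage}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{cite}

\renewenvironment{proof}
{{\em Proof.\ }}{\hspace*{\fill}$\Box$\par\vspace{2mm}}

\begin{document}
\title{A $22n/9-O(\sqrt n)$ Lower Bound on the Diameter of the Flip Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We construct two $n$-vertex combinatorial triangulations whose flip distance is at least $\frac{22n}{9}-50\sqrt n$. This improves Frati's $\frac{7n}{3}-34$ lower bound on the diameter of the flip graph. The improvement comes from a parity argument that accounts for edges which are inserted and later removed. We also show that the constant $\frac{22}{9}$ is exact for our two triangulations.
\end{abstract}

\section{Introduction} \label{se:introduction}

Throughout this note, a {\em triangulation} is a simple maximal planar graph embedded in the sphere. If it has $n$ vertices, then it has $3n-6$ edges, and each of its faces is a triangle. Let $uv$ be an edge with incident faces $uvw$ and $uvz$. If $w$ and $z$ are distinct and non-adjacent, then replacing $uv$ with $wz$ gives another triangulation. This operation is a {\em flip}, and we denote it by $uv\to wz$.

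The {\em flip graph} ${\cal G}_n$ has a node for each isomorphism class of $n$-vertex triangulations, and two nodes are adjacent if a flip leads from one to the other. Wagner~\cite{wagner} proved that ${\cal G}_n$ is connected, and Komuro~\cite{komuro} proved that its diameter is linear in $n$. The upper bound was lowered in~\cite{mno,bjrsv}, and then to $5n-23$ by Cardinal et al.~\cite{chktw}; see~\cite{bv} for the history of the problem. In the other direction, Komuro~\cite{komuro} obtained a lower bound of $2n-15$ by comparing vertex degrees. Frati~\cite{frati} raised it to $\frac{7n}{3}-34$ by exhibiting two triangulations that share few edges, however their vertices are identified. To our knowledge, this is the best published lower bound. We prove the following.

\begin{theorem} \label{th:main}
For every $n\geq 3$, the diameter of ${\cal G}_n$ is at least $\frac{22n}{9}-50\sqrt n$.
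\end{theorem}

The proof is in Section~\ref{se:main}. In Section~\ref{se:tight} we show that $\frac{22n}{9}+O(\sqrt n)$ flips suffice for the two triangulations used in the proof.

\section{Proof of the Main Result} \label{se:main}

The bound in Theorem~\ref{th:main} is negative for $n\leq 400$, so assume that $n>400$.

Consider a path of length $N$ in ${\cal G}_n$ between two triangulations $G_1$ and $G_2$. Perform its flips on $G_1$, and identify the resulting triangulation with $G_2$ by an isomorphism. This gives triangulations $G_1=T_0,T_1,\dots,T_N=G_2$ on a common vertex set $V$, where the $t$-th flip turns $T_{t-1}$ into $T_t$. We call a flip {\em wasted} if the edge it inserts is removed by a later flip, even if that edge is inserted again afterwards. Let $\omega$ be the number of wasted flips, and let $X$ be the set of vertex pairs they insert, so that $|X|\leq\omega$.

\begin{lemma} \label{le:count}
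We have $N\geq 3n-6-|E(G_1)\cap E(G_2)|+\omega$. Further, every edge of $T_t$ that is not in $E(G_1)\cup X$ belongs to all of $T_t,\dots,T_N$.
\end{lemma}

\begin{proof}
Each edge in $E(G_2)\setminus E(G_1)$ is inserted by some flip, and the last such flip is not wasted. This gives the inequality. An edge of $T_t$ that is not in $E(G_1)$ was inserted by one of the first $t$ flips. If it is removed later, then that flip is wasted and the edge is in $X$.
\end{proof}

Without the term $\omega$, this inequality is the one used in~\cite{frati}. To exploit that term, we choose $G_1$ to be a long tube and $G_2$ to have a dual graph of small diameter. The two ends of the tube are then joined in $G_2$ by a curve that crosses few edges. By following this curve backwards through the flips, we will gain about one flip for each level of the tube.

The two triangulations are the following.

\begin{itemize}
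\item Write $n=9k+12+\rho$ with $0\leq\rho\leq 8$, and let $h=k+4$. Let $H$ consist of $h$ nested triangles $a_ib_ic_i$, called {\em levels}, together with the edges
\[
a_ia_{i+1},\quad b_ia_{i+1},\quad b_ib_{i+1},\quad c_ib_{i+1},\quad c_ic_{i+1},\quad a_ic_{i+1}\qquad (1\leq i<h).
\]
Two consecutive levels induce an octahedron. The six faces between levels $i$ and $i+1$ form the $i$-th {\em annulus}. Select $\rho$ faces in the first two annuli, no face in the third one, and all the faces in the other $k$ annuli. We obtain $G_1$ by placing a vertex of degree three in each selected face. As in Frati's construction, of which this is a variant, the vertices of $H$ are {\em blue} and the others are {\em red}. There are $3h+6k+\rho=n$ vertices. Degrees are at most $6$ in $H$ and at most $12$ in $G_1$.

\item Let $m=\lceil\sqrt n/2\rceil$. Take a path $u_0,\dots,u_m$ and two adjacent vertices $o,o'$, both joined to every $u_j$. These $s=m+3$ vertices are the {\em hubs}, and $S$ denotes their set. Split the other $n-s$ vertices as evenly as possible into $m$ paths $P_1,\dots,P_m$, each of which has at most $n/m$ vertices. We obtain $G_2$ by placing each $P_j$ in the face $ou_{j-1}u_j$, joining all its vertices to $u_{j-1}$ and $u_j$, and joining its first vertex to $o$. Let $P=G_2-S$ be the union of these paths.
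\end{itemize}

Let $\delta$ be the diameter of the dual graph of $G_2$. The $m+2$ faces incident to $o'$ form a cycle in this graph, and every other face is at distance at most $n/m+1$ from the cycle. Hence
\begin{equation} \label{eq:delta}
\delta\leq \frac{2n}{m}+\frac m2+3.
\end{equation}

Since $G_1$ and $G_2$ have the same vertex set $V$, each vertex has a color, and it may or may not be a hub. Let $\nu$ be the number of edges of $P$ that have a blue end-vertex and are not in $G_1$. We first repeat the count of common edges from~\cite{frati}, keeping track of $\nu$.

\begin{lemma} \label{le:common}
We have $|E(G_1)\cap E(G_2)|\leq 6h+12s-\nu$.
\end{lemma}

\begin{proof}
At most $12s$ edges of $G_1$ are incident to hubs. Every other common edge lies in $P$ and has a blue end-vertex. At most $2\cdot 3h$ edges of $P$ have a blue end-vertex, and $\nu$ of them are not common.
\end{proof}

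Our goal is to show that $\omega+\nu\geq h-O(\sqrt n)$. We use chains modulo two. A {\em $0$-chain}, {\em $1$-chain}, or {\em $2$-chain} on a finite set is a collection of its elements, unordered pairs, or unordered triples, respectively. Chains are written as sums and are added by symmetric difference. The {\em boundary} operator is the linear map given by $\partial(uv)=u+v$ and $\partial(uvw)=uv+uw+vw$, so that $\partial\partial=0$. A {\em side} of a $2$-chain is a pair contained in at least one of its triples. A map $\varphi$ between ground sets acts linearly on chains: a pair or triple is sent to its image if $\varphi$ is injective on it, and is discarded otherwise. This action commutes with $\partial$.

The next lemma extends the fact that a triangulated $d$-gon has $2d-3$ edges. It is a simple relative of the lower bound theorem for simplicial cycles, and it is proved by edge contractions, as in Fogelsanger's work~\cite{fogelsanger}.

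\begin{lemma} \label{le:filling}
Let $C$ be a cycle with $d\geq 3$ vertices, and let $R$ be a set of further vertices. Order $V(C)\cup R$ so that $V(C)$ comes first. Let $F$ be a set of pairs such that the larger element of each pair is in $R$, and each vertex of $R$ is the larger element of at most three pairs. Then every $2$-chain $Z$ on $V(C)\cup R$ with $\partial Z=C$ has at least $2d-3$ sides that are not in $F$.
\end{lemma}

\begin{proof}
Suppose first that $R=\emptyset$, so that $F=\emptyset$. We use induction on $d$. Every edge of $C$ is a side of $Z$, which settles the case $d=3$. If $d>3$, take an edge $vw$ of $C$ and a triple $vwz$ of $Z$, and identify $v$ with $w$. The boundary of the image of $Z$ is a cycle with $d-1$ vertices. The side $vw$ disappears, and the sides $vz$ and $wz$ have the same image. So $Z$ has at least $2(d-1)-3+2=2d-3$ sides.

We now use induction on $|R|$. Let $r$ be the largest vertex of $R$, and let $F'$ be obtained from $F$ by deleting the at most three pairs that contain $r$. If $r$ is in no triple of $Z$, apply induction to $Z$, $R\setminus\{r\}$, and $F'$. Otherwise, let $e$ be the number of sides containing $r$, and let $rv$ be one of them. Since $rv\notin\partial Z$, there are two distinct triples $rvw$ and $rvz$ in $Z$. Let $Z'$ be the image of $Z$ under the map that sends $r$ to $v$ and fixes the other vertices. Then $\partial Z'=C$.

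A side of $Z'$ that is not a side of $Z$ has the form $vy$, where $ry$ is a side of $Z$ and $y\notin\{v,w,z\}$. So there are at most $e-3$ new sides. On the other hand, the $e$ sides containing $r$ disappear, and at least $e-3$ of them are not in $F$. Thus $Z$ has at least as many sides outside $F$ as $Z'$ has outside $F'$, and induction applies.
\end{proof}

We next extract a $2$-chain from the flips. Following Sleator, Tarjan, and Thurston~\cite{stt}, we view each flip as a tetrahedron; see also~\cite{dew}. The chains below are given by the standard cap product formula~\cite[Section~3.3]{hatcher}, and we verify the identities we need directly. The point is to order the vertices so that the hubs come first. This lets us avoid the many edges of $G_2$ that are incident to hubs.

\begin{lemma} \label{le:chain}
Let $p,q\in V\setminus S$ be distinct and non-adjacent in $G_1$. There exist sets $W\subseteq E(G_1)$ and $W',M\subseteq E(G_2)$, a $2$-chain $Z$ on $V$, and $\varepsilon\in\{0,1\}$ such that:
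\begin{enumerate}[(a)]
\item $\partial W=p+q$, $|W'|\leq\delta+1$, and $|M|\leq\delta$;
\item $\partial Z=W+W'+\varepsilon\, pq$;
\item every side of $Z$ that contains no hub is in $E(G_1)\cup X\cup E(P)$; and
\item if a triple of $Z$ contains a hub and a vertex $y\notin S\cup\{p,q\}$, then some pair in $E(G_1)\cup X\cup M$ joins $y$ to a hub.
\end{enumerate}
\end{lemma}

\begin{proof}
We {\em mark} some edges of each $T_t$, and we call a face {\em odd} if it has an odd number of marked edges. The marks will have two properties:
\begin{itemize}
\item an edge common to $T_{t-1}$ and $T_t$ is marked in both or in neither; and
\item there are faces $f_t\ni p$ and $g_t\ni q$ of $T_t$, possibly equal, such that the sum of the odd faces of $T_t$ is $f_t+g_t$.
\end{itemize}
In $T_N=G_2$, choose any faces $f_N\ni p$ and $g_N\ni q$, and mark the set $M$ of edges crossed by a shortest dual path between them. Then $|M|\leq\delta$.

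Suppose that $T_t$ has been marked, and let $A$ and $B$ be the faces of $T_{t-1}$ destroyed by the $t$-th flip. If $f_t$ is a face of $T_{t-1}$, let $f_{t-1}=f_t$. Otherwise, let $f_{t-1}$ be one of $A,B$ that contains $p$. Define $g_{t-1}$ in the same way, using $q$. Keep the marks on the common edges. Choose the mark of the edge between $A$ and $B$ so that $A$ is odd exactly when it occurs in $f_{t-1}+g_{t-1}$. By the second property for $T_t$, the number of marked edges on the quadrilateral of the flip has the same parity as the number of terms of $f_{t-1}+g_{t-1}$ in $\{A,B\}$. Hence $B$ has the required parity too. The other faces are unaffected.

Order $V$ so that the hubs come first and $p,q$ are the last two vertices. Write $\mu(e)=1$ if $e$ is marked in the triangulation under consideration, and $\mu(e)=0$ otherwise. Define
\[
W_t=\sum_{\substack{uvw\text{ a face of }T_t\\ u<v<w}}\mu(uv)\,vw,
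\]
and let $W=W_0$ and $W'=W_N$. Only the faces on the chosen dual path contribute to $W'$, so $|W'|\leq\delta+1$. Since each marked edge is in two faces, the sum of $\mu(uv)\,v+\mu(uw)\,w+\mu(vw)\,w$ over all faces is zero. Adding this sum to $\partial W_t=\sum\mu(uv)(v+w)$ gives
\[
\partial W_t=\sum\bigl(\mu(uv)+\mu(uw)+\mu(vw)\bigr)\,w=\max f_t+\max g_t.
\]
No face of $G_1$ contains both $p$ and $q$, so $\partial W=p+q$. This proves (a).

Let $u<v<w<z$ be the four vertices involved in the $t$-th flip. Each of their six pairs has a well-defined mark, taken from $T_{t-1}$ or $T_t$. Their four triples are the two destroyed faces and the two created faces. Therefore
\begin{align*}
W_{t-1}+W_t&=\mu(uv)\,vw+\mu(uv)\,vz+\mu(uw)\,wz+\mu(vw)\,wz\\
&=\mu(uv)\,\partial(vwz)+\bigl(\mu(uv)+\mu(uw)+\mu(vw)\bigr)\,wz.
\end{align*}
The last term vanishes unless $uvw$ is odd. In that case $uvw$ contains $p$ or $q$, and the ordering forces $wz=pq$. Let $Z$ be the sum of the terms $\mu(uv)\,vwz$ over all flips. Summing the identity over $t$ gives (b).

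Every side of $Z$ is an edge of some $T_t$, so (c) follows from Lemma~\ref{le:count}. Finally, consider a triple $vwz$ and a vertex $y$ as in (d). The triple comes from a flip on vertices $u<v<w<z$ with $\mu(uv)=1$. As the hubs come first, both $u$ and $v$ are hubs. The face $uvy$ of $T_{t-1}$ or $T_t$ contains neither $p$ nor $q$, so it is not odd. Hence one of $uy$ and $vy$ is marked. If this edge is not in $E(G_1)\cup X$, then by Lemma~\ref{le:count} it survives until $T_N$. It keeps its mark, so it is in $M$.
\end{proof}

We combine the last two lemmas by collapsing each level of the tube to a point.

\begin{lemma} \label{le:waste}
We have $\omega+\nu\geq h-31s-4\delta-6$.
\end{lemma}

\begin{proof}
Among the blue vertices that are not hubs, choose $p$ on the lowest possible level, say $i_0$, and $q$ on the highest possible level, say $i_0+\ell$. Then $\ell\geq h-1-s\geq 2$, as $n>400$. In particular, $p$ and $q$ are not adjacent in $G_1$. Take $W,W',M,Z,\varepsilon$ from Lemma~\ref{le:chain}.

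Each red vertex has degree three in $G_1$ and even degree in $W$. For each red vertex of degree two in $W$, take the face of $G_1$ that contains these two edges. Let $Y$ be the sum of these faces. Then $U=W+\partial Y$ consists of edges of $H$, and $\partial U=p+q$.

For a blue vertex $v$ on level $i$, let $\lambda(v)$ be the integer in $\{0,\dots,\ell\}$ closest to $i-i_0$. The chain $\lambda(U)$ consists of edges of the path $0,1,\dots,\ell$, and its boundary consists of the two ends of this path. So it is the whole path, and
\[
C=\lambda(U)+\{0,\ell\}
\]
is a cycle with $\ell+1$ vertices. Let $R$ be the set of red vertices that are not hubs. Define $\pi:V\to V(C)\cup R$ by sending every hub to the vertex $0$, every other blue vertex $v$ to $\lambda(v)$, and every vertex of $R$ to itself.

We first correct $\pi(Z+Y)$ so that its boundary is $C$. By Lemma~\ref{le:chain}(b), the discrepancy is
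\[
D=C+\partial\pi(Z+Y)=\lambda(U)+\pi(U)+\pi(W')+(1+\varepsilon)\{0,\ell\}.
\]
The maps $\lambda$ and $\pi$ agree on the edges of $U$ that contain no hub. There are at most $6s$ other edges in $U$, and $\pi$ discards each of them or sends it to a pair containing the vertex $0$. Hence at most $6s+\delta+1$ pairs of $D$ avoid the vertex $0$. Let $K$ be the sum of the triples obtained by adding the vertex $0$ to these pairs. The chain $\partial K+D$ has empty boundary and all its pairs contain the vertex $0$, so it is empty. Thus $Z^*=\pi(Z+Y)+K$ satisfies $\partial Z^*=C$.

Let $F$ consist of the edges of $P$ with two red end-vertices, together with the images under $\pi$ of the edges of $G_1-S$ with a red end-vertex. Order $R$ along the paths $P_1,\dots,P_m$. Each $r\in R$ is then adjacent in $P$ to at most one smaller vertex of $R$. Moreover, the three neighbors of $r$ in $G_1$ lie on two levels, so $F$ joins $r$ to at most two vertices of $C$. By Lemma~\ref{le:filling}, the chain $Z^*$ has at least $2\ell-1$ sides outside $F$.

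We now bound the number of these sides from above. By Lemma~\ref{le:chain}(c) and (d), every side of $\pi(Z+Y)$ is the image of a pair in
\[
E(G_1)\cup E(P)\cup X\cup M\cup\{pq\}.
\]
Here we use that all hubs have the same image as $p$. Thus a pair joining a hub to a hub or to $p$ is discarded, and a pair joining a hub to $q$ has the same image as $pq$. The images outside $F$ are counted as follows.
\begin{itemize}
\item The edges of $H-S$ and the pair $pq$ give only edges of $C$, of which there are $\ell+1$.
\item The edges of $G_1$ incident to hubs give at most $12s$ pairs.
\item The edges in $E(P)\setminus E(G_1)$ with a blue end-vertex give at most $\nu$ pairs.
\item The sets $X$ and $M$ give at most $\omega+\delta$ pairs.
\end{itemize}
All remaining edges of $G_1$ and $P$ are mapped into $F$. Adding the sides of $K$, we obtain
\[
2\ell-1\leq(\ell+1)+12s+\nu+\omega+\delta+3(6s+\delta+1).
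\]
So $\omega+\nu\geq\ell-30s-4\delta-5\geq h-31s-4\delta-6$.
\end{proof}

Lemmas~\ref{le:count}, \ref{le:common}, and~\ref{le:waste} give
\[
N\geq 3n-6-6h-12s+\nu+\omega\geq 3n-5h-43s-4\delta-12.
\]
We substitute $h\leq\frac n9+\frac83$, $s=m+3$, and~(\ref{eq:delta}), and then use $\frac{\sqrt n}{2}\leq m\leq\frac{\sqrt n}{2}+1$ and $\sqrt n>20$. This yields
\[
N\geq\frac{22n}{9}-45m-\frac{8n}{m}-167\geq\frac{22n}{9}-\frac{77}{2}\sqrt n-212\geq\frac{22n}{9}-50\sqrt n,
\]
and Theorem~\ref{th:main} follows.

\section{Tightness of the Analysis} \label{se:tight}

No better leading constant can be obtained from the two triangulations of Section~\ref{se:main}.

\begin{theorem} \label{th:tight}
The distance between $G_1$ and $G_2$ in ${\cal G}_n$ is $\frac{22n}{9}\pm O(\sqrt n)$.
\end{theorem}

\begin{proof}
It remains to prove the upper bound, for which we assume that $n$ is large. We maintain a triangulation, the {\em host}, one face of which contains the {\em core}. The core consists of a level $abc$ of $G_1$ and the entire part of $G_1$ on the side of the higher levels. Let $xuv$ be the face that contains it. The core is {\em parked} if it is joined to this face by the edges $xa,xb,vb,vc,uc,ua$. These edges complete an octahedron, so for every labeling of the face there is a matching labeling of the level. Initially, the host consists of the first three levels and $\rho$ red vertices, and the core starts at level four and is parked. We use three operations.

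\smallskip
{\em Moving.} If $uvw$ is the other face of the host at $uv$, then the flips $uv\to cw$, $uc\to aw$, $xa\to ub$, $xb\to uv$ park the core in $uvw$ and restore the host. In particular, any flip of the host can be simulated by at most five flips, by first moving the core out of the way.

\smallskip
{\em Unloading.} The flip $uc\to va$ turns a parked core into one that is joined to its face by $xa,xb,vb,vc,va,ua$. We call such a core {\em ready}; one flip parks it again. Suppose that a ready core has a next level. Label this level $a'b'c'$ so that the faces of the annulus are $aba'$, $ba'b'$, $bcb'$, $cb'c'$, $cac'$, $ac'a'$, and let $r_1,\dots,r_6$ be their red vertices, in this order. Perform the following $22$ flips, row by row:
\[
\begin{array}{l@{\qquad}l@{\qquad}l@{\qquad}l@{\qquad}l}
ba'\to r_1r_2, & cb'\to r_3r_4, & ac'\to r_5r_6,\\
ac\to vr_5, & ar_5\to vr_6, & ar_6\to va', & va\to ua',\\
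aa'\to ur_1, & a'r_1\to ur_2, & a'r_2\to ub', & b'r_2\to ub, & bb'\to ur_3,\\
b'r_3\to ur_4, & b'r_4\to uc', & c'r_4\to uc, & cc'\to ur_5, & c'r_5\to ur_6,\\
bc\to vr_3, & cr_3\to vr_4, & xb\to va, & ab\to vr_1, & br_1\to vr_2.
\end{array}
\]
Each inserted edge is absent just before its insertion. Afterwards, $x,a,r_1,r_2,b,r_3,r_4,c,r_5,r_6$ is a path whose vertices are all adjacent to $u$ and $v$. We add its nine new vertices to the host. The remaining core is ready, with $(r_6,v,u,a',c',b')$ in place of $(x,u,v,a,b,c)$.

\smallskip
{\em Finishing.} If a ready core consists of the last level only, then the flips $xa\to ub$ and $ab\to uc$ make all the vertices of the path $x,b,c,a$ adjacent to $u$ and $v$.

\smallskip
Let $G_2'$ be obtained from $G_2$ by deleting a final segment of each $P_j$. We choose these segments so that at most eight vertices of each path remain, and so that the number of deleted vertices is $0$ modulo $9$ for $j<m$ and $3$ modulo $9$ for $j=m$. Then $G_2'$ is a triangulation with $\Theta(\sqrt n)$ vertices. Its number of vertices is congruent modulo $9$ to $n-3$, hence to the size $9+\rho$ of the initial host.

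Unload until the host has as many vertices as $G_2'$, and park the core. By the linear upper bound on the diameter~\cite{komuro,chktw}, we can transform the host into $G_2'$ with $O(\sqrt n)$ flips. Now, for $j=1,\dots,m$, move the core to the face at $u_{j-1}u_j$ that does not contain $o'$, and unload it until $P_j$ is complete. For $j<m$, park the core afterwards. For $j=m$, the finishing operation supplies the last three vertices.

Reaching the first of these faces takes $O(\sqrt n)$ moves. Reaching each subsequent one takes three moves, through faces incident to $o'$. There are $k$ unloading operations overall, so the total number of flips is $22k+O(\sqrt n)\leq\frac{22n}{9}+O(\sqrt n)$.
\end{proof}

\section{Conclusions} \label{se:conclusions}

We have raised the leading constant in the lower bound on the diameter of ${\cal G}_n$ from $\frac73$ to $\frac{22}{9}$, by counting wasted flips together with common edges.

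The same argument applies to Hamiltonian triangulations. Any two of them share $n$ edges under a suitable bijection, so counting common edges alone cannot give more than $2n-6$. Let $n=3h$, and replace $G_1$ with the tube $H$ on $h$ levels. Both $H$ and $G_2$ are Hamiltonian. The proof of Lemma~\ref{le:waste} is unchanged, and there are at most $n+12s-\nu$ common edges, since $P$ has fewer than $n$ edges. By Lemma~\ref{le:count}, these two Hamiltonian triangulations are at distance at least $\frac{7n}{3}-O(\sqrt n)$. For comparison, Mori et al.~\cite{mno} proved that $4n-20$ flips always suffice between Hamiltonian triangulations.

We have not determined the asymptotic diameter of ${\cal G}_n$, since Theorem~\ref{th:tight} concerns only one pair of triangulations. Can every two $n$-vertex triangulations be transformed into each other with $\frac{22n}{9}+o(n)$ flips?

\end{document}
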